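# Explicit Subspace Evasive Sets for Subspaces of Linear Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $A\subseteq\mathbb F^n$ is $(r,c)$ subspace evasive if no subspace of dimension at most $r$ contains more than $c$ of its points. Recent explicit constructions achieve the optimal $c$ when $r$ is a constant. The notion was introduced by Pudlák and Rödl for $r=n/2$. In that regime, every explicit set we know of that is superpolynomially larger than both $n$ and the field has $c\ge |A|^{\Omega(1)}$.

We bring $c$ down to $\operatorname{polylog}|A|$ over small prime fields. For all $\varepsilon,\delta>0$ we construct a set of $2^{n^{\Omega(1)}}$ vectors in $\{0,1\}^n$ that is $((1-\varepsilon)n,\,n^{1+\delta})$ subspace evasive over every field of characteristic at least $n^\delta$. The intersection bound is optimal up to the factor $n^{\delta}$. We also obtain $(r,r^{1+\delta})$ subspace evasive sets of size $2^{n/r^{1-\Omega(1)}}$ for growing $r$, which improves on the exponent $n/r$ of BCH codes by a power of $r$. The construction composes a seeded extractor with affine geometries over distinct primes, one for each seed.

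## 1 Introduction

A set $A\subseteq \mathbb F^n$ is *$(r,c)$ subspace evasive* if $|A\cap U|\le c$ for every linear subspace $U$ of dimension at most $r$. An affine subspace lies in a linear subspace of one more dimension, so our results apply to affine subspaces as well.

These sets have been studied in two regimes. In the first, which comes from list decoding [Gur11], $r$ is a constant and $|A|\ge q^{(1-\varepsilon)n}$, where $q=|\mathbb F|$. Dvir and Lovett [DL12] and Ben-Aroya and Shinkar [BS] gave explicit sets with $c$ exponential in $r$. Brakensiek, Chen, Cheraghchi, Goyal, Guruswami, Putterman and Zhang [BCC+26] recently reduced this to $\tilde O(r/\varepsilon)$ and announced the optimal $O(r/\varepsilon)$. A proof of the optimal bound appears in [LR26].

The second regime is the original one. Pudlák and Rödl [PR04], motivated by Ramsey graphs, asked for large sets with few points in every subspace of dimension $n/2$. A random set of size $q^{n/4}$ achieves $c=O(n)$. Their explicit set, over $\mathbb F_2$, has $c=|A|^{1/2-o(1)}$.

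The recent progress does not reach this regime. The method of [BCC+26] reduces the problem to a local one whose ambient dimension is polynomial in $r$, and solves that by a search taking time exponential in $r$. For large $r$, the standard explicit set with polynomial $c$ is still the BCH curve $\{(1,x,\dots,x^r):x\in\mathbb F_{q^j}\}$. It has $q^{\lfloor n/(r+1)\rfloor}$ points, which is only $q$ when $r=n/2$.

**Question 1.** Over a field of size $\operatorname{poly}(n)$, can one explicitly construct a set of superpolynomial size that is $(n/2,\operatorname{poly}(n))$ subspace evasive?

We answer this affirmatively, with an almost linear intersection bound.

**Theorem 2 (Main Theorem, see Section 4).** *For all constants $\varepsilon,\delta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $n$. There is an explicit set $A\subseteq\{0,1\}^n$ with $|A|\ge 2^{n^{\alpha}}$ that is $((1-\varepsilon)n,\,n^{1+\delta})$ subspace evasive over every field whose characteristic is $0$ or at least $n^\delta$.*

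Any $r$ points lie in a subspace of dimension $r$, so $c$ cannot be smaller than $\lfloor(1-\varepsilon)n\rfloor$. In terms of $|A|$, both the intersection bound and the required field size are polylogarithmic.

### 1.1 Our Results and Techniques

The full statement, Theorem 14, has a trade-off between size and characteristic: a set of $2^k$ points needs only characteristic $k^{O(1)}$. For example, $n^{\log n}$ points need only characteristic $\operatorname{polylog}n$.

Our sets can also serve as the local ingredient in a composition like that of [BCC+26]. This covers the remaining range of growing $r$.

**Theorem 3 (see Section 5).** *For every $\delta\in(0,1)$ there are $\beta>0$ and $r_0$ such that the following holds whenever $r\ge r_0$ and $8r\le n\le 2^{r^4}$. There is an explicit set $A\subseteq\{0,1\}^n$ with $|A|\ge 2^{n/r^{1-\beta}}$ that is $(r,r^{1+\delta})$ subspace evasive over every field whose characteristic is $0$ or at least $r^\delta$.*

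Over fields of size $\operatorname{poly}(r)$, we know of no earlier explicit set with $c=\operatorname{poly}(r)$ that beats the BCH exponent by a power of $r$ when $r$ is superpolylogarithmic in $n$.

| Construction | Dimension $r$ | Size of $A$ | Intersection $c$ |
|---|---|---|---|
| Random set (not explicit) | $n/2$ | $q^{n/4}$ | $O(n)$ |
| [BCC+26], [LR26] | constant | $q^{(1-\varepsilon)n}$ | $\tilde O(r/\varepsilon)$, $O(r/\varepsilon)$ |
| [DL12] | growing | $q^{(1-\varepsilon)n}$ | $(r/\varepsilon)^r$ |
| BCH curve | any | $q^{\lfloor n/(r+1)\rfloor}$ | $r$ |
| [PR04], over $\mathbb F_2$ | $n/2$ | $N$ | $N^{1/2-o(1)}$ |
| **Theorem 2** | $(1-\varepsilon)n$ | $2^{n^\alpha}$ | $n^{1+\delta}$ |
| **Theorem 3** | growing | $2^{n/r^{1-\beta}}$ | $r^{1+\delta}$ |

**What remains open.** Our sets do not have constant rate. The exponents $\alpha$ and $\beta$ are small, and we have not computed them. Our proof also says nothing in characteristic $2$, so it does not give new Ramsey graphs.

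**Key Idea: A different geometry for each seed.** Let $u_1,\dots,u_S$ be the functions obtained from a strong extractor on $\{0,1\}^k$ by fixing its seed. On any large set $X$, most $u_i$ are nearly uniform. If we map $x$ to the concatenation of the indicator vectors of the $u_i(x)$, then most blocks have nearly full rank on $X$. However, the blocks may all span the same functions on $X$. This argument therefore certifies only rank about $n/S$, and $S$ grows with $k$.

We do not try to make the $u_i$ independent. Instead, we view $u_i(x)$ as a point of a geometry and record the cells of that geometry which contain it. We choose the geometries so that, under *every* joint distribution of two nearly uniform points, the cells of one geometry are nearly orthogonal to the cells of the other. Over the reals this pairwise property forces nearly full rank, by a trace inequality. The vectors are sparse, so Hadamard's inequality transfers the bound to small primes.

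**The Building Blocks.** The geometry for seed $i$ lives over its own prime $p_i$, and its cells are the level sets of the maps $(a,b)\mapsto a+sb$. Suppose the geometries over $p$ and $p'$ could be aligned. Then many slopes $s\in\mathbb F_p$ would be paired with slopes $s'\in\mathbb F_{p'}$. This would give a set that barely grows when added to its dilates by certain elements of the ring $\mathbb F_p\times\mathbb F_{p'}$. Because $p\ne p'$, a bounded number of ring operations turns these elements into a nonzero element $(0,\xi)$. Dilation by that element forces large growth, a contradiction.

### 1.2 Related Work

**Two-source extractors.** The best explicit Ramsey graphs come from two-source extractors [CZ16, Li23]. The idea of enumerating all seeds and then breaking the correlations between the outputs comes from that literature. Li [Li26] recently built low-error extractors by giving different seeds blocks of geometrically increasing rank. This is used there for constantly many seeds, whereas we must separate polynomially many.

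**Design matrices.** Our rank bound uses the trace method for matrices whose columns have small pairwise overlaps [Alo09, BDWY11, DSW14]. That method fails in small characteristic. The point-line incidence matrix of the affine plane over $\mathbb F_{2^j}$ has real rank $4^j$, but its rank modulo $2$ is $3^j$.

**Sum-product estimates and robust non-isomorphism.** The calculus of dilates and the quotient-set argument in Section 3.2 follow the sum-product method of Bourgain, Katz and Tao [BKT04]. Bourgain [Bou05] developed that method in a product of fields. Our overlap bound is a strong form of robust non-isomorphism, a theme studied for graphs by Goldreich and Wigderson [GW21].

**Paper Structure.** Section 2 defines nets and shows that small pairwise overlap gives high rank. Section 3 constructs such nets. Section 4 proves the main theorem, and Section 5 proves Theorem 3.

**Notation.** Logarithms are in base $2$. We identify a finite set with the uniform distribution on it, and $\Delta$ denotes statistical distance. The rank of a set of $0/1$ vectors depends only on the characteristic of the field. We write $\operatorname{rank}_0$ for the rank in characteristic $0$ and $\operatorname{rank}_q$ for the rank in prime characteristic $q$. Each of our sets is the graph $\{(x,F(x))\}$ of a function. It is *explicit* if $F$ is computable in deterministic time $\operatorname{poly}(n)$, which gives both an encoder and a membership test.

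## 2 Local to Global Amplification via Nets

**Definition 4 (Net).** A *$(p,N)$-net* $\mathcal N$ on a finite set $U$ consists of $p$ partitions of $U$, called *directions*. Each has $N$ *cells* of the same size $|U|/N$, and cells from different directions share at most one point. We write $|\mathcal N|=pN$ for the number of cells.

**Definition 5 (Overlap).** A *subcoupling* of $U$ and $U'$ is a nonnegative measure $\nu$ on $U\times U'$ with $\nu(\{u\}\times U')\le 1/|U|$ and $\nu(U\times\{u'\})\le 1/|U'|$ for all $u,u'$. The *overlap* of a $(p,N)$-net on $U$ and a $(p',N')$-net on $U'$ is
$$\operatorname{ov}(\mathcal N,\mathcal N')=\max_\nu\ NN'\sum_{v\in\mathcal N,\ v'\in\mathcal N'}\nu(v\times v')^2,$$
where $\nu$ ranges over all subcouplings.

A net has overlap at least $|\mathcal N|$ with a copy of itself. We need nets whose overlaps are much smaller than this.

**Theorem 6.** *For $i\in[S]$, let $\mathcal N_i$ be a $(p_i,N_i)$-net on $U_i$ with cells of size $t_i$, and let $m=\sum_i|\mathcal N_i|$. Suppose that for every $i$,*
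$$\frac{p_i}{t_i}+\frac1{|\mathcal N_i|}\sum_{j\ne i}\operatorname{ov}(\mathcal N_i,\mathcal N_j)\le\lambda .$$
*Let $X$ be a finite set and let $u_i\colon X\to U_i$ satisfy $\sum_i|\mathcal N_i|\,\Delta(u_i(X),U_i)\le\mu m$, where $\mu\le1$. Define $F(x)\in\{0,1\}^m$ by $F(x)_v=\mathbf 1[u_i(x)\in v]$ for each cell $v\in\mathcal N_i$. Then*
$$\operatorname{rank}_0F(X)\ge(1-4\sqrt\mu-\lambda)\,m.$$

*Proof.* Let $x$ be uniform in $X$, and let $\pi_i$ be the distribution of $u_i(x)$. We discount values that occur too often, using the weights
$$\omega_i(x)=\min\Big\{1,\ \frac{1}{|U_i|\,\pi_i(u_i(x))}\Big\}.$$
These satisfy
$$\mathbb E\big[\omega_i(x)\,\mathbf 1[u_i(x)=u]\big]\le\frac1{|U_i|}\quad\text{for all }u,\qquad \mathbb E[1-\omega_i(x)]=\Delta(u_i(X),U_i).\tag{1}$$

For $v\in\mathcal N_i$, put $f(x)_v=\sqrt{N_i}\,F(x)_v$ and $g(x)_v=\omega_i(x)f(x)_v$. Each point of $U_i$ lies in exactly $p_i$ cells, so $\|f(x)\|^2=m$ for every $x$. By (1),
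$$\mathbb E\|f-g\|^2=\sum_i|\mathcal N_i|\,\mathbb E(1-\omega_i)^2\le\mu m.$$

We next bound the Frobenius norm of $\Gamma=\mathbb E[gg^{\mathsf T}]$. For $v,v'\in\mathcal N_i$, (1) gives $0\le\Gamma_{vv'}\le|v\cap v'|/t_i$. At most $p_it_i$ other cells of $\mathcal N_i$ meet $v$, each in one point. So the $i$th diagonal block contributes at most $|\mathcal N_i|(1+p_i/t_i)$ to $\|\Gamma\|_F^2$.

For $i\ne j$, define
$$\nu(u,u')=\mathbb E\big[\omega_i\omega_j\,\mathbf 1[u_i=u,\ u_j=u']\big].$$
This is a subcoupling by (1), and $\Gamma_{vv'}=\sqrt{N_iN_j}\,\nu(v\times v')$ for $v\in\mathcal N_i$ and $v'\in\mathcal N_j$. So block $(i,j)$ contributes at most $\operatorname{ov}(\mathcal N_i,\mathcal N_j)$. Altogether, $\|\Gamma\|_F^2\le(1+\lambda)m$.

Let $\Pi$ be the orthogonal projection onto the span of $f(X)$. Its rank is $r=\operatorname{rank}_0F(X)$. By the triangle inequality,
$$\sqrt m=(\mathbb E\|\Pi f\|^2)^{1/2}\le(\operatorname{tr}\Pi\Gamma)^{1/2}+\sqrt{\mu m}.$$
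By Cauchy–Schwarz, $\operatorname{tr}\Pi\Gamma\le\sqrt r\,\|\Gamma\|_F$. Therefore
$$r\ge \frac{(1-\sqrt\mu)^4}{1+\lambda}\,m\ge(1-4\sqrt\mu-\lambda)m.\qquad\blacksquare$$

The following standard observation moves this bound to positive characteristic.

**Lemma 7.** *Let $B$ be a set of $0/1$ vectors of Hamming weight at most $D$. For every prime $q$,*
$$\operatorname{rank}_qB\ge\Big(1-\frac{\log D}{2\log q}\Big)\operatorname{rank}_0B.$$

*Proof.* Let $r=\operatorname{rank}_0B$, and choose a nonsingular $r\times r$ submatrix of the matrix with rows $B$. By Hadamard's inequality, its determinant is a nonzero integer of absolute value at most $D^{r/2}$. If its rank modulo $q$ is $r-t$, then $t$ of its Smith invariant factors are divisible by $q$. Hence $q^t\le D^{r/2}$. $\blacksquare$

## 3 Building Blocks

### 3.1 Tools from Prior Work

**Theorem 8 (Strong extractors [GUV09]; see [RSW06] for making extractors strong).** *For every $a\in(0,1)$ there is $C_a$ such that the following holds whenever $\eta\in(0,1/2)$ and $C_a\log(k/\eta)\le\kappa\le k$. There is a polynomial-time map $\mathrm{Ext}\colon\{0,1\}^k\times[S]\to\{0,1\}^b$ with $S\le(k/\eta)^{C_a}$ and $b\ge(1-a)\kappa$ such that every $X\subseteq\{0,1\}^k$ with $|X|\ge2^\kappa$ satisfies*
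$$\frac1S\sum_{i\in[S]}\Delta\big(\mathrm{Ext}(X,i),\{0,1\}^b\big)\le\eta.$$

The next lemma is the graph-theoretic core of the Balog–Szemerédi–Gowers theorem.

**Lemma 9 ([SSV05]; [TV06, Section 6.4]).** *There is an absolute constant $C_1$ with the following property. Suppose a bipartite graph with parts $Y_0,Y_1$ has at least $|Y_0||Y_1|/L$ edges, where $L\ge2$. Then there are $Y\subseteq Y_0$ and $Z\subseteq Y_1$, each of relative size at least $L^{-C_1}$, such that every $y\in Y$ and $z\in Z$ are joined by at least $L^{-C_1}|Y_0||Y_1|$ walks of length three.*

**Lemma 10 (Ruzsa's triangle inequality and the Plünnecke–Ruzsa inequality [Ruz89, TV06]).** *For finite nonempty subsets $B,B_1,\dots,B_j$ of an abelian group,*
$$|B_1-B_2|\le\frac{|B+B_1|\,|B+B_2|}{|B|},\qquad |B_1+\dots+B_j|\le\frac{\prod_i|B+B_i|}{|B|^{j-1}}.$$

### 3.2 Dilates over Two Primes

Fix distinct primes $p,p'$ and let $R=\mathbb F_p\times\mathbb F_{p'}$. Call $H\subseteq R$ a *matching* if the difference of any two distinct elements of $H$ is a unit. Equivalently, no two of its elements share a coordinate.

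Consider a tuple $(\sigma_0,\sigma_1,\tau_1,\dots,\tau_8)$ of elements of a matching, with $\sigma_0\ne\sigma_1$, $\tau_i\notin\{\sigma_0,\sigma_1\}$ for all $i$, $\tau_3\ne\tau_4$ and $\tau_7\ne\tau_8$. Other repetitions are allowed. Put
$$\rho_i=\frac{\tau_i-\sigma_0}{\sigma_1-\tau_i},\qquad\text{so that}\qquad\rho_i-\rho_j=\frac{(\sigma_1-\sigma_0)(\tau_i-\tau_j)}{(\sigma_1-\tau_i)(\sigma_1-\tau_j)}.\tag{2}$$
Each $\rho_i$ is a unit, and so are $\rho_3-\rho_4$ and $\rho_7-\rho_8$. We call the tuple a *witness* if
$$\zeta:=\frac{\rho_1-\rho_2}{\rho_3-\rho_4}-\frac{\rho_5-\rho_6}{\rho_7-\rho_8}-1$$
equals $(0,\xi)$ for some $\xi\neq0$.

**Lemma 11.** *Every matching $H$ with $|H|>\sqrt p+2$ contains a witness.*

*Proof.* Fix distinct $\sigma_0,\sigma_1\in H$. By (2), the elements $(\tau-\sigma_0)/(\sigma_1-\tau)$ for $\tau\in H\setminus\{\sigma_0,\sigma_1\}$ form a matching $T$ of size greater than $\sqrt p$.

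Let $x\in\mathbb F_p$. By pigeonhole, there are pairs $(\rho_1,\rho_4)\ne(\rho_2,\rho_3)$ in $T^2$ such that $\rho_1+(x,0)\rho_4$ and $\rho_2+(x,0)\rho_3$ have the same first coordinate. If $\rho_3=\rho_4$, then $\rho_1=\rho_2$ because $T$ is a matching, which is impossible. So $\rho_3\ne\rho_4$, and
$$\frac{\rho_1-\rho_2}{\rho_3-\rho_4}=(x,\phi(x))$$
for some $\phi(x)\in\mathbb F_{p'}$. Fix one such quotient for every $x$.

If $\phi(x+1)=\phi(x)+1$ held for all $x\in\mathbb F_p$, summing over $x$ would give $p=0$ in $\mathbb F_{p'}$. So it fails for some $x$. The quotients chosen for $x+1$ and for $x$ give a witness. $\blacksquare$

Let $V,V'$ be vector spaces over $\mathbb F_p,\mathbb F_{p'}$, so that $\mathcal M=V\times V'$ is an $R$-module. For $G\subseteq\mathcal M^2$ and $\sigma\in R$, write $G_\sigma=\{a+\sigma b:(a,b)\in G\}$.

**Lemma 12.** *There is an absolute constant $C_0$ with the following property. Let $K\ge2$ and $M\ge 1$, and let $G\subseteq\mathcal M^2$ be finite with $|G|\ge M^2/K$. Suppose that for every entry $\sigma$ of some witness,*

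1. *$|G_\sigma|\le KM$, and*
2. *each element of $V$ or of $V'$ is a coordinate of at most $K$ elements of $G_\sigma$.*

*Then $M\le K^{C_0}$.*

*Proof.* Write $s\lesssim t$ for $s\le K^{O(1)}t$, with an absolute constant in the exponent.

Since $\sigma_1-\sigma_0$ is a unit, the map $(a,b)\mapsto(y,z)=(a+\sigma_0b,\ a+\sigma_1b)$ is injective. It turns $G$ into a bipartite graph between $G_{\sigma_0}$ and $G_{\sigma_1}$. Both parts have size between $M/K^2$ and $KM$, and the density is at least $K^{-3}$. On an edge $(y,z)$,
$$y+\rho_iz=\frac{\sigma_1-\sigma_0}{\sigma_1-\tau_i}\,(a+\tau_ib),$$
so $y+\rho_iz$ takes at most $KM$ values over all edges.

Lemma 9 gives $Y\subseteq G_{\sigma_0}$ and $Z\subseteq G_{\sigma_1}$ with $|Y|,|Z|\gtrsim M$ such that every $y\in Y$ and $z\in Z$ are joined by $\gtrsim M^2$ walks $y,z',y',z$. For each such walk,
$$y+\rho_iz=(y+\rho_iz')-(y'+\rho_iz')+(y'+\rho_iz).$$
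For fixed $y$ and $z$, the three terms on the right determine the walk, because $\rho_i$ is a unit. Each term takes at most $KM$ values. Hence $|Y+\rho_iZ|\cdot M^2\lesssim(KM)^3$, that is,
$$|Y+\rho_iZ|\lesssim M\qquad(1\le i\le 8).$$

Call $\rho\in R$ *tame* if $|Z+\rho Z|\lesssim M$. Lemma 10 gives the following four rules. We use them a bounded number of times, so the exponents remain absolute constants.

- Every $\rho_i/\rho_1$ is tame, and in particular $1$ is tame. Indeed, $|\rho_1Z+\rho_iZ|\le|Y+\rho_1Z|\,|Y+\rho_iZ|/|Y|$.
- If $\rho$ is tame, so is $-\rho$. Indeed, $|Z-\rho Z|\le|Z+Z|\,|Z+\rho Z|/|Z|$.
- If $\rho$ and $\rho'$ are tame, so is $\rho+\rho'$. Indeed, $|Z+\rho Z+\rho'Z|\le|Z+Z|\,|Z+\rho Z|\,|Z+\rho'Z|/|Z|^2$.
- If $\rho$ is tame and $\rho'$ is a tame unit, then $\rho/\rho'$ is tame. Indeed, $|\rho'Z+\rho Z|\le|Z+\rho'Z|\,|Z+\rho Z|/|Z|$.

Dividing every $\rho_i$ by $\rho_1$ does not change $\zeta$. So these rules show that $\zeta=(0,\xi)$ is tame.

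On the other hand, let $Z_1\subseteq V$ and $Z_2\subseteq V'$ be the projections of $Z$. By hypothesis 2, both have size at least $|Z|/K$. Since $\zeta Z=\{0\}\times\xi Z_2$, the set $Z+\zeta Z$ has at least $|Z_2|$ elements above each point of $Z_1$. Thus
$$M^2\lesssim|Z_1||Z_2|\le|Z+\zeta Z|\lesssim M,$$
which gives $M\lesssim1$. $\blacksquare$

### 3.3 Explicit Nets with Small Overlap

Fix once and for all an integer $d>\max\{20,\,65C_0\}$. For a prime $p$ and an integer $W\ge1$, let $V=\mathbb F_p^d$ and $U=V\times V\times[W]$. The net $\mathcal N_{p,W}$ has one direction for each $s\in\mathbb F_p$. The cells in direction $s$ are
$$\{(a,b,w):a,b\in V,\ a+sb=z\}\qquad(z\in V,\ w\in[W]).$$
Two cells in different directions share at most one point. So this is a $(p,\,p^dW)$-net with cells of size $p^d$. The label $w$ lets the number of cells be almost as large as $|U|$, which is what makes our intersection bound almost linear.

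**Theorem 13.** *Let $P\ge2^d$, and let $p,p'\in[P,2P]$ be distinct primes. For every $W\ge1$,*
$$\operatorname{ov}(\mathcal N_{p,W},\mathcal N_{p',W})\le2^{d+1}P^{-1/2}\,|\mathcal N_{p,W}|.$$

*Proof.* Primed symbols refer to the second net. Put $M=P^d$ and $N_0=MW$. The numbers $N,N'$ of cells per direction lie in $[N_0,2^dN_0]$, and $|U|,|U'|\ge N_0M$. Fix a subcoupling $\nu$. It suffices to show that
$$N_0\sum_{v,v'}\nu(v\times v')^2\le2\sqrt P,\tag{3}$$
since then $NN'\sum_{v,v'}\nu(v\times v')^2\le2^{d+1}\sqrt P\,N\le2^{d+1}P^{-1/2}pN$.

Let $\theta(v,v')=N_0\,\nu(v\times v')$. For a fixed cell of either net, the values of $\theta$ over one direction of the other net sum to at most $1$. Call $(v,v')$ *heavy* if $\theta(v,v')\ge P^{-2}$. Then each cell has at most $P^2$ heavy partners in each direction, and at most $2P^3$ in total.

A point $(u,u')$ and a pair of directions $(s,s')\in R$ determine a pair of cells containing $u$ and $u'$. Let $H(u,u')\subseteq R$ be the set of $(s,s')$ for which this pair is heavy. There are at most $4P^2$ pairs of directions, so
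$$N_0\sum_{v,v'}\nu(v\times v')^2=\sum_{u,u'}\nu(u,u')\sum_{v\ni u,\ v'\ni u'}\theta(v,v')\le4+\sum_{u,u'}\nu(u,u')\,|H(u,u')|.\tag{4}$$
We show that $H(u,u')$ is almost always a matching with no witness.

*Step 1: $H$ is almost always a matching.* Suppose two elements of $H(u,u')$ have the same first coordinate. Then $u'$ is the unique common point of two heavy partners of a single cell $v$. There are at most $pN(2P^3)^2$ such points $u'$, and each has marginal mass at most $1/|U'|$. Their total mass is at most $2^{d+3}P^{7-d}$. The other coordinate is symmetric. So $H$ fails to be a matching on a set of mass at most $2^{d+4}P^{7-d}$.

*Step 2: each witness is rare.* Fix a witness and let $\Sigma$ be its set of at most ten entries. Let $E=\{(u,u'):\Sigma\subseteq H(u,u')\}$. We claim that $\nu(E)\le P^{-30}$.

Suppose not. Each point has mass at most $1/|U|$, so $|E|\ge P^{-30}N_0M$. For each $\sigma\in\Sigma$, the heavy pairs with directions $\sigma$ give disjoint sets $v\times v'$, each of mass at least $P^{-2}/N_0$. So there are at most $10P^2N_0$ heavy pairs with directions in $\Sigma$.

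Split both $E$ and these heavy pairs according to their labels $(w,w')$. By averaging, some class contains $h\ge1$ of the heavy pairs and a set $G\subseteq E$ with
$$|G|\ge \frac{hM}{10P^{32}}.$$
A point of $G$ is determined by its heavy pairs in the directions $\sigma_0$ and $\sigma_1$, so $|G|\le h^2$. It follows that $h\ge M/(10P^{32})$, and hence $|G|\ge M^2/P^{65}$.

Now drop the fixed labels, and identify the point $((a,b,w),(a',b',w'))$ with $((a,a'),(b,b'))\in\mathcal M^2$. For $\sigma\in\Sigma$, each element $(z,z')\in G_\sigma$ names a heavy pair of cells with directions $\sigma$ and labels $(w,w')$. So each $z$ and each $z'$ occurs in at most $P^2$ elements of $G_\sigma$, and $|G_\sigma|\le P^2p^d\le P^3M$.

Lemma 12 with $K=P^{65}$ now gives $P^d\le P^{65C_0}$. This contradicts the choice of $d$ and proves the claim.

*Step 3: conclusion.* There are at most $(4P^2)^{10}$ witnesses. By Steps 1 and 2, outside a set of mass at most
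$$2^{d+4}P^{7-d}+2^{20}P^{-10}\le P^{-2},$$
the set $H(u,u')$ is a matching that contains no witness. There, $|H(u,u')|\le\sqrt{2P}+2$ by Lemma 11. On the exceptional set, $|H(u,u')|\le4P^2$. So (4) is at most $4+(\sqrt{2P}+2)+4\le2\sqrt P$, which proves (3). $\blacksquare$

## 4 Explicit Subspace Evasive Sets

We now combine the extractor of Theorem 8, the nets of Theorem 13, and the rank bound of Theorem 6.

**Theorem 14.** *For every $\delta\in(0,1)$ there is $C\ge1$ such that the following holds for all $k\ge2$, $\varepsilon\in(0,1/2]$ and $n\ge(k/\varepsilon)^C$. There is a map $F\colon\{0,1\}^k\to\{0,1\}^{n-k}$, computable in time $\operatorname{poly}(n)$, such that every $X\subseteq\{0,1\}^k$ with $|X|\ge n^{1+\delta}$ satisfies*
$$\operatorname{rank}_0F(X)\ge(1-\varepsilon)n$$
*and, for every prime $q$,*
$$\operatorname{rank}_qF(X)\ge(1-\varepsilon)\Big(1-\frac{C\log(k/\varepsilon)}{\log q}\Big)n.$$

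*Proof.* We may assume $n^{1+\delta}\le2^k$, since otherwise there is no such $X$.

*Parameters.* Put $\eta=\varepsilon^2/2^{d+10}$ and $\kappa=\lfloor(1+\delta)\log n\rfloor$. Take the extractor of Theorem 8 with $a=\delta/4$, which applies when $C$ is large. It has $S\le(k/\varepsilon)^{O_\delta(1)}$ seeds, and its output length $b$ satisfies $2^b\ge n^{1+\delta/2}/2$.

Let $P=\lceil(2^{d+2}S/\eta)^2\rceil$. By Chebyshev's estimates, $[P,2P]$ contains at least $\sqrt P\ge S$ primes. Let $p_1,\dots,p_S$ be the first $S$ of them. Since $d$ is an absolute constant and $P\le(k/\varepsilon)^{O_\delta(1)}$, we can choose $C$ so large that
$$k+\sum_ip_i^{d+1}\le\frac{\varepsilon n}2,\qquad\frac{(2P)^{2d}}\eta\le\frac{n^{\delta/2}}2,\qquad\sum_ip_i\le(k/\varepsilon)^C.\tag{5}$$

Let $W=\lfloor(n-k)/\sum_ip_i^{d+1}\rfloor$, and let $\mathcal N_i=\mathcal N_{p_i,W}$, with point set $U_i$. The total number of cells is $m=W\sum_ip_i^{d+1}$. By (5), $(1-\varepsilon/2)n\le m\le n-k$ and $|U_i|\le(2P)^{2d}n\le\eta2^b$.

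*Construction.* Read $\mathrm{Ext}(x,i)$ as an integer and reduce it modulo $|U_i|$. Let $u_i(x)$ be the corresponding point of $U_i$ in lexicographic order. Let $F(x)$ be the incidence vector of Theorem 6, padded with zeros to length $n-k$. All of this takes time $\operatorname{poly}(n)$.

*Analysis.* Let $|X|\ge n^{1+\delta}\ge2^\kappa$. The reduction modulo $|U_i|$ adds at most $|U_i|/2^b\le\eta$ to the distance from uniform. So $\sum_i\Delta(u_i(X),U_i)\le2\eta S$. Since $|\mathcal N_i|\le2^{d+1}m/S$, the hypothesis of Theorem 6 on the $u_i$ holds with
$$\mu=2^{d+2}\eta=\varepsilon^2/256.$$

By Theorem 13 and the choice of $P$,
$$p_i^{1-d}+\frac1{|\mathcal N_i|}\sum_{j\neq i}\operatorname{ov}(\mathcal N_i,\mathcal N_j)\le\frac1P+\frac{2^{d+1}S}{\sqrt P}\le\eta,$$
so we may take $\lambda=\eta$. Theorem 6 gives
$$\operatorname{rank}_0F(X)\ge(1-\varepsilon/2)m\ge(1-\varepsilon)n.$$

Each $F(x)$ has weight $\sum_ip_i\le(k/\varepsilon)^C$. The bound in characteristic $q$ therefore follows from Lemma 7. $\blacksquare$

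**Proof of Theorem 2.** Apply Theorem 14 with error $\varepsilon/3$ and $k=\lceil n^\alpha\rceil$, where $\alpha=\varepsilon\delta/(4C)$. For large $n$ we have $n\ge(3k/\varepsilon)^C$. Moreover, $C\log(3k/\varepsilon)/\log q\le\varepsilon/3$ for every prime $q\ge n^\delta$.

Let $A=\{(x,F(x)):x\in\{0,1\}^k\}$, which has $2^k$ points. In each characteristic allowed by the theorem, any $n^{1+\delta}$ or more of these points have rank at least $(1-\varepsilon/3)^2n>(1-\varepsilon)n$. $\blacksquare$

## 5 Subspaces of Every Growing Dimension

To prove Theorem 3, we encode the message with a list-recoverable code and apply Theorem 14 to each symbol. This is the composition of [BCC+26]. Our local map has a short input, so we first shorten the symbols with a lossless expander. We use two known constructions.

**Theorem 15 ([BCC+26, Section 3.2.2], from [GK16, BCDZ25]).** *Let $\ell\ge2$ and $T>4\log\ell$, and let $Q>4T(2\ell+1)$ be a prime power. There is an explicit additive code in $(\mathbb F_Q^{4\ell+2})^T$, of rate at least $1/(3+3\log\ell)$, in which any $2\ell+1$ distinct codewords take more than $\ell$ values in some coordinate.*

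This is the subspace list-recovery bound stated there, with dimension parameter $2\ell+1$. It applies because any $2\ell+1$ codewords lie in a subspace of that dimension.

**Theorem 16 (Lossless expanders [GUV09]).** *Fix $a>0$. For all $b$ and $2\le\ell\le2^b$ there is an explicit map $\Phi\colon\{0,1\}^b\times[J]\to\{0,1\}^{t}$, with $J=O((b\log\ell)^{1+1/a})$ and $t=O(\log(b\ell))$, such that $|\Phi(B\times[J])|\ge J|B|/2$ whenever $|B|\le\ell$.*

In particular, if $|B|=\ell$, then $\Phi(\cdot,j)$ takes at least $\ell/2$ values on $B$ for some $j$.

**Proof of Theorem 3.** Let $C$ be the constant of Theorem 14 for $\delta/2$. Put
$$\alpha=\frac{\delta}{4C},\qquad\beta=\frac\alpha2,\qquad k=\lfloor r^\alpha\rfloor,\qquad\ell=2\big\lceil(4r)^{1+\delta/2}\big\rceil.$$
Throughout, $r$ is large in terms of $\delta$.

Let $F$ be the map of Theorem 14 with $\varepsilon=1/4$ and ambient dimension $4r$. For a prime $q\ge r^\delta$ we have $C\log(4k)/\log q\le1/2$. So in every allowed characteristic, $F$ sends any $\ell/2$ distinct inputs to vectors of rank at least $3r/2$.

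We encode a message $x$ of $L=\lceil n/r^{1-\beta}\rceil$ bits in three steps.

1. If $L\le r^7$, treat $x$ as a single block of $b=L$ bits. Otherwise, let $Q$ be the least power of two that is at least $n^4$. Put $b=(4\ell+2)\log Q\le r^6$, and encode $x$ by Theorem 15 into $T=\lceil(3+3\log\ell)L/b\rceil$ blocks of $b$ bits. In both cases $b\le r^7$, and the blocks have $O(L\log r)$ bits in total.

2. Replace each block by its $J$ images under the map of Theorem 16, with $a=60/\alpha$. Here $J=O(b\,r^{\alpha/8}\log r)$. The resulting strings have $O(\log r)$ bits each, and at most $Lr^{\alpha/4}$ bits in total.

3. Pack these strings greedily, in a fixed order, into words $y_1,y_2,\dots$ of $k$ bits, padding with zeros. There are at most $1+2Lr^{\alpha/4}/k$ words. Output $(x,F(y_1),F(y_2),\dots)$.

The output has length at most
$$L+4r\Big(1+\frac{2Lr^{\alpha/4}}k\Big)=4r+O(nr^{-\alpha/4})\le n,$$
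and we pad it to length $n$. It is computable in time $\operatorname{poly}(n)$. Let $A$ be the set of all outputs, so that $|A|=2^L$.

Consider any $2\ell+1$ distinct messages. They take more than $\ell$ values in some block from Step 1. Hence they take at least $\ell/2$ values in some string from Step 2, and so in the word $y_i$ containing that string. The coordinates of $F(y_i)$ alone then have rank greater than $r$. Therefore $A$ is $(r,2\ell)$ subspace evasive, and $2\ell\le r^{1+\delta}$. $\blacksquare$
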